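\documentclass[aps,pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eq}{{\rm eq}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cN}{{\cal N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Quasi-Equilibrium Lattice Boltzmann Method of Arbitrary Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An explicit lattice Boltzmann discretization of quasi-equilibrium kinetic models is constructed for every order $p\ge3$. It is conservative, keeps the populations positive, and obeys a discrete $H$-theorem for all time steps and relaxation times. For smooth periodic flows in up to three dimensions, convergence of order $p$ is proved with a constant independent of both relaxation times. The usual ordering of these times is not needed in the hydrodynamic regime. For a binary mixture on the standard lattices, convergence of any prescribed order in the lattice spacing to incompressible hydrodynamics follows, uniformly in the viscosity and the Schmidt number.
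\end{abstract}
\maketitle

\section{Introduction}

Quasi-equilibrium (QE) kinetic models \cite{GK} give the lattice Boltzmann (LB) method independent control of two transport coefficients. Their standard discretization is due to Ansumali et al.\ \cite{QELBM}. It rests on the trapezoidal rule \cite{He} and is of second order. The $H$-theorem of \cite{QELBM} concerns continuous time and assumes that the relaxation times are ordered, $\tau_1\le\tau_2$. Two different models are therefore used to cover all Prandtl or Schmidt numbers, as is still the case in \cite{SHK}.

Several partial advances are known. Entropic collisions provide a discrete $H$-theorem \cite{KFO}, also with an adjustable Prandtl number \cite{Atif}, but do not raise the order. The entropy-stable fourth-order schemes of Bellotti, Helluy and Navoret \cite{BHN} use backward time steps and treat the limit of zero relaxation time. High-order kinetic schemes at finite relaxation time are studied in \cite{SL}, and error bounds uniform in that time are proved for linear systems in \cite{HuShu}. Convergence of LB schemes to smooth Navier--Stokes flows was established in \cite{JY}, and error expansions of any order for vectorial schemes in \cite{Vect}, both at a fixed viscosity.

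Below we construct a scheme of arbitrary order which has an exact $H$-theorem and converges uniformly in $\tau_1$ and $\tau_2$ for the nonlinear model. We know of no earlier lattice scheme of order above two with such an error bound. The scheme uses shifts on the lattice and the closed-form collision of \cite{QELBM}, but each link carries a polynomial in place of a single population. We first collect estimates for the QE collision. We then derive the scheme and prove its $H$-theorem and convergence. Two examples follow: a fourth-order scheme, and a binary mixture with an arbitrary Schmidt number.

\section{Quasi-Equilibrium Relaxation}

\subsection{Setting}

Let $v_i\in\mathbb{Z}^D$ be velocities, repeated if there are several species, and let $W_i>0$ be weights, $i=1,\dots,n$. Put $H(f)=\sum_if_i\ln(f_i/W_i)$. The conserved fields $M$ and the slow fields $N$ are linear in $f$, and the density is conserved. For a positive vector $f$, let $f^\eq(f)$ minimize $H$ at fixed $M$, and let $f^*(f)$ minimize $H$ at fixed $M$ and $N$. On the unit torus we consider
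\begin{equation}\label{model}
\cD_if_i\equiv\partial_tf_i+\varepsilon^{-1}v_i\cdot\nabla f_i=Q_i(f),\qquad
Q=-\frac{A_1}{\tau_1}-\frac{A_2}{\tau_2},\quad A_1=f-f^*,\quad A_2=f^*-f^\eq .
\end{equation}
The lattice spacing is $h$, with $1/h$ an integer, and the time step is $\delta t=\varepsilon h$, where $0<\varepsilon\le1$. The case $\varepsilon=1$ is that of \cite{QELBM}, while small $\varepsilon$ describes low Mach numbers.

Let $\cM\subset\cN\subset\mathbb{R}^n$ be spanned by the coefficient vectors of $M$ and of $(M,N)$. Operations on vectors are componentwise. The function $H$ has a positive Hessian and infinite slope at $f_i=0$. Hence both minimizers are positive smooth functions of $f$, with $\ln(f^\eq/W)\in\cM$ and $\ln(f^*/W)\in\cN$.

For a positive vector $w$, let $\Pi^w_V$ be the projection on $wV$ which is orthogonal for $(a,b)_w=\sum_ia_ib_i/w_i$. For every $w$, the kernel of $\Pi^w_\cN$ consists of the vectors with $M=N=0$. A variation of $f^*$ lies in $f^*\cN$ and has the same moments as the variation of $f$, and likewise for $f^\eq$. Thus
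\begin{equation}\label{jac}
\partial f^*/\partial f=\Pi_\cN^{f^*},\qquad \partial f^\eq/\partial f=\Pi_\cM^{f^\eq}.
\end{equation}
For an equilibrium $g$ we have $f^*(g)=g$, so that
\begin{equation}\label{quot}
\frac{f^*(g+\lambda q)-g}{\lambda}=\int_0^1\Pi_\cN^{f^*(g+s\lambda q)}q\,ds .
\end{equation}
This quotient is therefore smooth up to $\lambda=0$.

Throughout, $c$ and $C$ are small and large positive constants which never depend on $\tau_1,\tau_2,h$ or $\varepsilon$.

\subsection{Entropy production without the hierarchy}

Write $\sigma(f)=\nabla H(f)\cdot Q(f)$. In the next two lemmas the constants depend on a bound $\Lambda$.

\begin{lemma}\label{L1}
If $\Lambda^{-1}\le f_i\le\Lambda$, then $|A_k|\le C\tau_k|Q|$ for $k=1,2$. Moreover, $\sigma\le0$ if either $\tau_1\le\tau_2$ or $\tau_1|Q|\le c$.
\end{lemma}

{\it Proof.} Use (\ref{quot}) with $g=f^\eq$, $\lambda=1$ and $q=f-f^\eq$. The vector $q+\tau_2Q$ is a multiple of $A_1$, so the projections annihilate it. This gives $|A_2|\le C\tau_2|Q|$, and the bound on $A_1$ follows from (\ref{model}).

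For $\tau_1\le\tau_2$, the sign of $\sigma$ is read off from the identity \cite{QELBM}
\[
\sigma=-\tau_2^{-1}(f-f^\eq)\cdot\ln(f/f^\eq)-(\tau_1^{-1}-\tau_2^{-1})A_1\cdot\ln(f/f^*).
\]
In general we write
\[
\sigma=-\tau_1^{-1}A_1\cdot\ln(f/f^*)-\tau_2^{-1}A_2\cdot\ln(f^*/f^\eq)-\tau_2^{-1}A_2\cdot\ln(f/f^*).
\]
The first two scalar products are at least $c|A_1|^2$ and $c|A_2|^2$. The third equals $(A_1,A_2)_{f^*}+O(|A_1|^2|A_2|)$. Since $\ln(f^*/f^\eq)\in\cN$, we also have $0=A_1\cdot\ln(f^*/f^\eq)=(A_1,A_2)_{f^*}+O(|A_1||A_2|^2)$. The bounds on $A_k$ now give
\[
\sigma\le-(c-C\tau_1|Q|)\left(|A_1|^2/\tau_1+|A_2|^2/\tau_2\right).\qquad\Box
\]

\subsection{Local implicit step}

The equation $F-\delta t\,Q(F)=a$ is solved as in \cite{QELBM}. Put $\beta_k=\delta t/(\tau_k+\delta t)$ and $a^\eq=f^\eq(a)$. Taking moments shows that $F$ has the same $M$ and $N$ as $\tilde a=a^\eq+(1-\beta_2)(a-a^\eq)$. Hence $F=\cF(a)$, where
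\begin{equation}\label{res}
\cF(a)=(1-\beta_1)a+\beta_1f^*(\tilde a)-(1-\beta_1)\beta_2\,\frac{f^*(\tilde a)-a^\eq}{1-\beta_2}.
\end{equation}
Conversely, $\cF(a)$ has the moments of $\tilde a$, so it solves the equation whenever it is positive. By (\ref{quot}), $\cF$ is jointly smooth in $a>0$ and $(\beta_1,\beta_2)\in[0,1]^2$. Its derivatives are thus bounded on compact sets, independently of the relaxation times.

\begin{lemma}\label{L2}
Let $\Lambda^{-1}\le f_i\le\Lambda$, $|Q(f)|\le\Lambda$ and $w=f^*(f)$. Put $a=f-\delta t\,Q(f)+\delta a$, $\delta F=\cF(a)-f$ and $\delta K=\delta F-\delta a$. If $\delta t+|\delta a|\le c$, then
\[
|\delta F|+|\delta K|\le C|\delta a|,\qquad(\delta F,\delta K)_w\le C(\delta t+|\delta a|)|\delta a|^2 .
\]
\end{lemma}

{\it Proof.} Taylor's formula gives $\delta F=b+O(|\delta a|^2)$, with $b$ linear in $\delta a$ and $|b|\le C|\delta a|$. Differentiating $\cF(f-\delta t\,Q(f))=f$ gives $b-\delta a=\delta t\,Q'(f)b$. Therefore $(\delta F,\delta K)_w=\delta t\,(b,Q'(f)b)_w+O(|\delta a|^3)$. By (\ref{jac}),
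\[
Q'(f)=-\frac{1-\Pi^w_\cN}{\tau_1}-\frac{\Pi^w_\cN-\Pi^w_\cM}{\tau_2}-\frac{\Pi^w_\cM-\Pi^{f^\eq}_\cM}{\tau_2}.
\]
The first two numerators are orthogonal projections for $(\cdot,\cdot)_w$. The last term has norm at most $C|A_2|/\tau_2$, which is bounded by Lemma \ref{L1}. $\Box$

\section{Lattice Boltzmann Method of Order $p$}

\subsection{Polynomials along the links}

Let $\PP$ be the space of polynomials in $s$ of degree at most $p$. A prime or $\partial$ now denotes $d/ds$. On each link we store a polynomial $y_i(x,t;\cdot)\in\PP$, in the manner of Nordsieck \cite{Nord}. It approximates the population along a characteristic,
\begin{equation}\label{char}
\varphi(s)=f_i(x+shv_i,\,t+s\,\delta t).
\end{equation}

Choose integers $0\le s_0<\dots<s_p$ and weights $d_j>0$ with sum one, and write $\av{\phi}=\sum_jd_j\phi(s_j)$. The same bracket is used for arrays indexed by $j$, and $|r|^2=\av{r^2}$ for such an array. With $B_k$ the Bernoulli numbers, define on all polynomials
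\[
L(\phi)=\Big\langle\frac{\partial}{e^\partial-1}\phi\Big\rangle=\sum_{k\ge0}\frac{B_k}{k!}\av{\phi^{(k)}},\qquad L_+(\phi)=L(\phi(\cdot+1)).
\]
Then $L(1)=1$ and
\begin{equation}\label{sbp}
L_+(\phi)-L(\phi)=\av{\phi'}.
\end{equation}
Our only requirement on the nodes and weights is
\begin{equation}\label{cond}
\av{(z+z')^2}<2L_+(z^2)\qquad\mbox{for all }z\in\PP,\ z\ne0 .
\end{equation}

\begin{lemma}\label{L3}
Condition (\ref{cond}) holds for $s_j=j\ell$ and $d_j=\binom pj^2/\binom{2p}p$, for any integer $\ell\ge\frac43(\pi+{\sf h}_p)$, where ${\sf h}_p=\sum_{k=1}^p1/k$.
\end{lemma}

{\it Proof.} Put $Z_j=(-1)^j\binom pjz(s_j)$. Differentiation of the Lagrange interpolation formula gives
\[
(-1)^j\binom pj\ell\,z'(s_j)=({\sf h}_j-{\sf h}_{p-j})Z_j+\sum_{k\ne j}\frac{Z_k}{j-k}.
\]
By Hilbert's inequality \cite{HLP}, the matrix with entries $1/(j-k)$ and zero diagonal has Euclidean operator norm at most $\pi$. Hence $\av{z'^2}\le\kappa^2\av{z^2}$ on $\PP$, with $\kappa=3/4$. The Leibniz rule and the Cauchy--Schwarz inequality then give $|\av{(z^2)^{(k)}}|\le(2\kappa)^k\av{z^2}$. By the definition of $L_+$,
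\begin{equation}\label{form}
2L_+(z^2)-\av{(z+z')^2}=\av{z^2}-\av{z'^2}+2\sum_{k\ge1}\frac{B_{2k}}{(2k)!}\av{(z^2)^{(2k)}}.
\end{equation}
Since $\sum_{k\ge1}|B_{2k}|(2\kappa)^{2k}/(2k)!=1-\kappa\cot\kappa$, this is at least $(2\kappa\cot\kappa-1-\kappa^2)\av{z^2}\ge0.04\av{z^2}>0$. $\Box$

Assume (\ref{cond}) from now on. Then $\|z\|^2=L(z^2)$ and $\|z\|_+^2=L_+(z^2)$ define norms on $\PP$, and $\av{(z+z')^2}\le2(1-\mu)\|z\|_+^2$ for some $\mu>0$. Being positive definite on $\PP$, the functional $L$ has a Gauss rule \cite{GW}: there are distinct real $\xi_k$ and weights $\omega_k>0$ with
\begin{equation}\label{gauss}
L(\phi)=\sum_{k=0}^p\omega_k\phi(\xi_k)\qquad(\deg\phi\le2p).
\end{equation}

\subsection{Time stepping}

Along a solution we have $\varphi'=\delta t\,Q_i$, so $\varphi-\varphi'$ is the argument which (\ref{res}) needs in order to return $f$. Accordingly, we shift and collide:
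\begin{equation}\label{gather}
a_{ij}(x+s_jhv_i)=(y_i-y_i')(x,t;s_j),\qquad K_j=\cF(a_j)-a_j,\qquad F_j=a_j+K_j .
\end{equation}
These are $p+1$ independent local collisions at each lattice site. The values $F_{ij}$ and $K_{ij}$ at $x+s_jhv_i$ are then returned to the link $(x,i)$. We drop the labels $x,i$ when discussing one link.

Identity (\ref{sbp}), applied to the product of $\varphi$ and a test polynomial, suggests defining $\hat y\in\PP$ by
\begin{equation}\label{weak}
L_+(\hat yz)=L(yz)+\av{Kz+Fz'}\qquad\mbox{for all }z\in\PP .
\end{equation}
With $r_j=F_j-y(s_j)=K_j-y'(s_j)$, this is the same as
\begin{equation}\label{upd}
L_+\big((\hat y-y)z\big)=\av{r(z+z')} .
\end{equation}
Thus $\hat y-y$ is a fixed matrix applied to $r$. Finally, $\hat y(s+1)$ is streamed to $x+hv_i$. For comparison, the scheme of \cite{QELBM} is (\ref{weak}) with $p=0$, $K=\delta t\,Q(F)$ and $F-K/2=y$.

Taking $z=\hat y-y$ in (\ref{upd}) gives
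\begin{equation}\label{incr}
\|\hat y-y\|_+^2\le2(1-\mu)|r|^2 .
\end{equation}
For any $e\in\PP$, equations (\ref{sbp}), (\ref{upd}) and (\ref{incr}) now yield
\begin{equation}\label{energy}
\|e+\hat y-y\|_+^2=\|e\|^2+2\av{ee'+r(e+e')}+\|\hat y-y\|^2_+\le\|e\|^2+2\av{(e+r)(e'+r)} .
\end{equation}
For $e=y$ the last bracket is $\av{FK}$. The scheme linearized at any uniform equilibrium is therefore contractive, for all $\tau_1$, $\tau_2$ and $\delta t$.

The weak form (\ref{weak}) is modelled on Galerkin time stepping, and (\ref{energy}) is algebraic stability in the sense of Burrage and Butcher \cite{BB}. Diagonally implicit Runge--Kutta methods with that property have order at most four \cite{Hairer}. Related multivalue methods are constructed in \cite{HH}.

\subsection{Positivity and the $H$-theorem}

To pass from (\ref{energy}) to the Boltzmann entropy, we adapt two known devices: shortening the collision \cite{KFO,BGL}, and contracting a polynomial towards its mean \cite{ZS}. Fix a small $\eta>0$. Call $y$ {\it admissible} if $\bar y=L(y)>0$ and $\|y-\bar y\|\le\eta\bar y$. Every positive constant is admissible.

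Let $I$ be a compact interval containing $0$ and all $s_j$, $\xi_k$, $\xi_k+1$. Norms on $\PP$ are equivalent, so an admissible $y$ satisfies $\|y/\bar y-1\|_{C^1(I)}\le C\eta$. For small $\eta$, both $y$ and $y-y'$ are then positive on $I$. Define
\[
S(y)=\sum_k\omega_k\,y(\xi_k)\ln y(\xi_k),\qquad S_+(y)=S(y(\cdot+1)).
\]
The complete time step is as follows.

\begin{enumerate}
\item Compute $a_j$ and $K_j$ from (\ref{gather}). At each site, multiply the vector $K_j$ by $\min\{1,\eta\min_ia_{ij}/|K_{ij}|\}$. If then $\nabla H(a_j+K_j)\cdot K_j>0$, set $K_j=0$. Put $F_j=a_j+K_j$.
\item On each link compute $\hat y$ from (\ref{weak}), its mean $m=L_+(\hat y)=\bar y+\av K$, and the entropy budget $\Sigma=S(y)+\av{(1+\ln F)K}$.
\item Put $\theta_1=\min\{1,\eta m/\|\hat y-m\|_+\}$. Put $\theta_2=1$ if $S_+(\hat y)\le\Sigma$, and otherwise
\[
\theta_2=\frac{\Sigma-m\ln m}{S_+(\hat y)-m\ln m}.
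\]
With $\theta=\min\{\theta_1,\theta_2\}$, stream according to
\begin{equation}\label{stream}
y_i(x+hv_i,t+\delta t;s)=m+\theta\,\big(\hat y(s+1)-m\big).
\end{equation}
\end{enumerate}
In the minima, a quotient with zero denominator is read as $+\infty$. Once $f^\eq$ and $f^*$ are available, no equation is solved iteratively.

The next lemma shows that step 3 is well defined. It also bounds the effect of $\theta_2$ by
\[
\gamma(y)=\min_{z\in\PP}\|\ln y-z\|_{C^1(I)} .
\]

\begin{lemma}\label{L4}
There are $\eta_0>0$ and $C$, depending only on the $s_j$ and $d_j$, with the following property. If $\eta\le\eta_0$, $y$ is admissible and $|K_j|\le\eta a_j$, then $\hat y>0$ on $I$, $0<\theta_2\le1$, and
\begin{equation}\label{limit}
(1-\theta_2)\|\hat y-m\|_+\le C\bar y\,\gamma(y).
\end{equation}
\end{lemma}

{\it Proof.} Because $m=\bar y+\av K$, a common rescaling of $y$ and $K$ changes neither $\theta_2$ nor $\gamma$. We may thus take $\bar y=1$. Then $y,\hat y,F=1+O(\eta)$ and $y',K,r=O(\eta)$. Put $\alpha=\|y-1\|$ and $\hat\alpha=\|\hat y-m\|_+$. Write $\phi=1+\ln y=z+R$, with $z\in\PP$ and $\|R\|_{C^1(I)}=\gamma$.

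The functional $G\mapsto\sum_k\omega_k[G(\xi_k+1)-G(\xi_k)]-\av{G'}$ is bounded by $2\max_I|G'|$. By (\ref{sbp}) and (\ref{gauss}), it vanishes on polynomials of degree at most $2p$. Apply it to $G=y\ln y$, for which $G'=zy'+Ry'$. This gives
\[
S_+(y)-S(y)=\av{\phi y'}+O(\gamma\alpha).
\]
Taylor's formula, together with (\ref{gauss}), (\ref{upd}) and (\ref{incr}), gives
\[
S_+(\hat y)-S_+(y)\le\av{r(\phi+\phi')}+C\gamma|r|+(1+C\eta)(1-\mu)|r|^2 .
\]
Since $F=y+r$, $K=y'+r$ and $\phi'=y'/y$, we also have
\[
\av{(1+\ln F)K}=\av{\phi y'}+\av{r(\phi+\phi')}+(1+O(\eta))|r|^2 .
\]
For small $\eta$, these three relations combine to
\[
X\equiv S_+(\hat y)-\Sigma\le C\gamma(\alpha+|r|)-\tfrac12\mu|r|^2 .
\]

Next, $\alpha\le\|y-m\|\le C(\hat\alpha+|r|)$. Comparing $\ln y$ with $y-1$ shows that $\gamma\le C\alpha^2\le C\eta(\hat\alpha+|r|)$. If $|r|\ge\hat\alpha$, it follows that $X\le(C\eta-\mu/2)|r|^2\le0$.

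When $X\le0$ we have $\theta_2=1$, and there is nothing to prove. When $X>0$ we must have $|r|<\hat\alpha$, so $X\le C\gamma\hat\alpha$ and $\gamma\le C\eta\hat\alpha$. Also $S_+(\hat y)-m\ln m\ge\hat\alpha^2/4$, because $\hat y\le2$ on $I$. Hence
\[
1-\theta_2\le4X/\hat\alpha^2\le C\gamma/\hat\alpha\le C\eta<1,
\]
which proves both claims about $\theta_2$. $\Box$

The streamed polynomial (\ref{stream}) has mean $m>0$, and it is admissible because $\theta\le\theta_1$. By convexity, its entropy $S$ is at most $(1-\theta)m\ln m+\theta S_+(\hat y)$. This is at most $\Sigma$, because $\theta\le\theta_2$.

Now sum this inequality and the relation $m=\bar y+\av K$ over all links, and regroup the collision terms by sites. The means change by collision increments only, and $M(K_j)=0$ at every site. For the discrete entropy
\[
{\cal H}(t)=h^D\sum_x\sum_k\omega_kH\big(y(x,t;\xi_k)\big)=h^D\sum_{x,i}\big[S(y_i)-\bar y_i\ln W_i\big]
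\]
we obtain the following result.

\begin{theorem}\label{T1}
Let $\eta\le\eta_0$ and let the starting values be admissible. For all $\tau_1,\tau_2,\delta t>0$, the polynomials remain admissible, and hence positive on $I$. The totals $\sum_xM(\bar y(x,t))$ are constant, and
\[
{\cal H}(t+\delta t)-{\cal H}(t)\le h^D\sum_x\av{\nabla H(F)\cdot K}\le0 .
\]
\end{theorem}

The last inequality is enforced by step 1. We still have to show that the limiters do not spoil the accuracy.

\subsection{Convergence}

Let $f$ be a field on the torus for $0\le t\le T'$, and let $T<T'$. Assume that
\begin{equation}\label{smooth}
\Lambda^{-1}\le f_i\le\Lambda,\qquad|\partial_{x,t}^kf|\le\Lambda\varepsilon\quad(1\le k\le p+1).
\end{equation}
As in \cite{Strang,JY}, $f$ need only solve (\ref{model}) approximately. Let $Y_i(x,t;\cdot)\in\PP$ be the Taylor polynomial of (\ref{char}) at $s=0$. Put $e=y-Y$ and
\[
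\Delta=h^p+\sup|\cD f-Q(f)|+\Big(h^D\sum_{x,i}\|e_i(x,0)\|^2\Big)^{1/2}.
\]
The following estimate is our principal result.

\begin{theorem}\label{T2}
There are $c,C>0$, depending only on $\Lambda,T,T'$, on $s_j,d_j$ and $\eta\le\eta_0$, and on $v_i,W_i,M,N$, with the following property. Suppose that $h\le c$, $\tau_1\le\max\{\tau_2,c\}$ and $\Delta\le c\,\varepsilon h^{1+D/2}$. Then at all lattice times $t\le T$,
\begin{equation}\label{error}
\Big(h^D\sum_{x,i}|y_i(x,t;0)-f_i(x,t)|^2\Big)^{1/2}\le C\Delta .
\end{equation}
In particular, let $\varepsilon=1$, $D\le3$ and $p\ge3$, and let $f$ solve (\ref{model}). Starting errors $O(h^p)$ then give an error $O(h^p)$, uniformly in these $\tau_1$ and $\tau_2$.
\end{theorem}

{\it Proof.} Put $\zeta=\delta t\,\Delta$, $w=f^*(f)$ and $E(t)=h^D\sum_{x,i}\|e_i(x,t)\|^2/w_i(x,t)$. By (\ref{smooth}), we have $|Q(f)|\le C$ and $\varphi^{(k)}=O(\varepsilon h^k)$ for $1\le k\le p+1$. Moreover, $w$ changes by $O(\delta t)$ over a bounded number of sites and time steps. We assume inductively that
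\begin{equation}\label{boot}
\|e_i(x,t)\|\le\delta t\qquad\mbox{on every link}.
\end{equation}
This holds at $t=0$ by the assumption on $\Delta$. It implies $y=f_i(x,t)+O(\delta t)$, so $y$ is admissible for small $h$.

{\it Collision.} Compare collision $j$ with $f$ at the same site and at time $t+s_j\delta t$. At $s_j$ we have $Y=f_i+O(\zeta)$ and $Y'=\delta t\,Q_i(f)+O(\zeta)$. In the notation of Lemma \ref{L2}, therefore,
\begin{equation}\label{da}
\delta a_{ij}=(e_i-e_i')(s_j)+O(\zeta).
\end{equation}
This is $O(\delta t)$, so the unlimited increment $K_j$ is $O(\delta t)$ and is not shortened. Furthermore, $Q(F_j)=K_j/\delta t=O(1)$. Lemma \ref{L1} gives $\nabla H(F_j)\cdot K_j=\delta t\,\sigma(F_j)\le0$, so no collision is cancelled. Also $r=O(\delta t)$, whence $\theta_1=1$.

{\it Update.} At the nodes,
\[
e+r=F-Y=\delta F+O(\zeta),\qquad e'+r=K-Y'=\delta K+O(\zeta).
\]
Inequality (\ref{energy}) becomes
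\[
\|\hat y-Y\|_+^2\le\|e\|^2+2\av{\delta F\,\delta K}+C\zeta\av{|\delta F|+|\delta K|}+C\zeta^2 .
\]
Multiply by $h^D/w_i(x,t)$, sum over the links, and call the left side $\hat E$. In the products $\delta F\,\delta K$, move the argument of $w$ to the place and time of the collision. Grouped by sites, these products become $(\delta F_j,\delta K_j)_w$. By Lemma \ref{L2}, both their sum and the cost of moving $w$ are at most $C\delta t\,h^D\sum_{x,j}|\delta a_j|^2$. By (\ref{da}), $h^D\sum_{x,j}|\delta a_j|^2\le C(E+\zeta^2)$. The remaining terms contribute at most $C\zeta(E^{1/2}+\zeta)$. Hence
\[
\hat E^{1/2}\le(1+C\delta t)E^{1/2}+C\zeta .
\]

{\it Limiter.} Write $\ln y=\ln Y+\ln(1+e/Y)$. By the chain rule, $(\ln Y)^{(p+1)}=O(\varepsilon h^{p+1})$ on $I$, so $\ln Y$ lies within $O(\zeta)$ of $\PP$ in $C^1(I)$. By (\ref{boot}), $\ln(1+e/Y)=e/Y(0)+O(\delta t\|e\|)$ in the same norm. Thus $\gamma(y)\le C(\zeta+\delta t\|e\|)$. By (\ref{limit}), step 3 changes $\hat y$ by at most a constant times this amount.

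{\it Streaming.} Taylor's theorem gives $Y_i(x+hv_i,t+\delta t;s)=Y_i(x,t;s+1)+O(\zeta)$ in $\PP$. Changing the argument of $w$ once more, we conclude that
\[
E(t+\delta t)^{1/2}\le(1+C\delta t)E(t)^{1/2}+C\delta t\,\Delta .
\]
Iteration gives $E^{1/2}\le C\Delta$ up to time $t+\delta t$. On each link, then, $\|e\|\le Ch^{-D/2}\Delta\le Cc\,\delta t$. For small $c$ this restores (\ref{boot}) and closes the induction. Estimate (\ref{error}) follows from $|e(0)|\le C\|e\|$. $\Box$

\section{Examples}

\subsection{A fourth-order scheme}

The spacing in Lemma \ref{L3} is conservative. For $p=4$ it suffices to take
\[
s_j=(0,3,6,9,12),\qquad d_j=\tfrac1{70}(1,16,36,16,1).
\]
In the variable $\bar s=s-6$, the moments of orders $2,4,6,8$ are $36/7$, $2592/35$, $11664/7$ and $1784592/35$. The form (\ref{form}), multiplied by $105$, splits into the blocks
\[
\begin{pmatrix}105&575&8849\\575&6689&151097\\8849&151097&4151801\end{pmatrix}
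\ \mbox{on }(1,\bar s^2,\bar s^4),\qquad
\begin{pmatrix}470&7229\\7229&143321\end{pmatrix}\ \mbox{on }(\bar s,\bar s^3).
\]
The leading minors of the first block are $105$, $371720$ and $(371720\cdot357634304-10777010^2)/105$. Those of the second are $470$ and $15102429$. All are positive, so (\ref{cond}) holds. Theorems \ref{T1} and \ref{T2} therefore apply with five values per link and five collisions per site.

\subsection{Binary mixture at any Schmidt number}

Consider two species A and B of equal particle mass on the lattice $\{-1,0,1\}^D$, $D=2,3$. The weights $W_i$ are products of $(\frac16,\frac23,\frac16)$. Take $M=(\rho_{\rm A},\rho_{\rm B},j)$ and $N=j_{\rm A}-j_{\rm B}$, with $\rho$ and $j$ the total density and momentum. Then
\[
f^\eq_{\rm A,B}=\rho_{\rm A,B}\,{\cal E}(j/\rho),\qquad f^*_{\rm A,B}=\rho_{\rm A,B}\,{\cal E}(j_{\rm A,B}/\rho_{\rm A,B}),
\]
where ${\cal E}$ is the explicit entropic equilibrium \cite{AKO},
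\begin{align*}
{\cal E}_i(u)&=W_i\prod_{\alpha=1}^D\Big(2-\sqrt{1+3u_\alpha^2}\Big)\Bigg(\frac{2u_\alpha+\sqrt{1+3u_\alpha^2}}{1-u_\alpha}\Bigg)^{v_{i\alpha}}\\
&=W_i\big[1+3v_i\cdot u+\tfrac92(v_i\cdot u)^2-\tfrac32|u|^2+O(|u|^3)\big].
\end{align*}
Set $\tau_1=3\varepsilon^2\nu$ and $\tau_2=3\varepsilon^2\chi$, with $0<\nu,\chi\le1$. The hierarchy of \cite{QELBM} would restrict this model to ${\rm Sc}=\nu/\chi\le1$. Here ${\rm Sc}$ is arbitrary. Let $(u,P,\psi)$ be a smooth solution on $[0,T']$ of
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla P=\nu\nabla^2u,\qquad\nabla\cdot u=0,\qquad\partial_t\psi+u\cdot\nabla\psi=\chi\nabla^2\psi ,
\end{equation}
with $P$ of zero mean. For any $J\ge1$, we use a Hilbert-type expansion to build a field $f$ with residual $\cD f-Q(f)=O(\varepsilon^{2J+1})$.

{\it Non-conserved part.} For smooth fields $Z=(U,\tilde P,\Psi)$, let $g$ be the equilibrium with
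\[
\rho=1+3\varepsilon^2\tilde P,\qquad j=\varepsilon U,\qquad\rho_{\rm A}-\rho_{\rm B}=\varepsilon\Psi .
\]
For a bounded $q$ with $M(q)=0$, and small $\varepsilon$, define
\[
g^*=f^*(g-\tau_2q),\qquad\Phi(q)=g^*-\tau_1\big[q+(g^*-g)/\tau_2\big].
\]
The square bracket has $M=N=0$. Hence $\Phi(q)$ has quasi-equilibrium $g^*$ and equilibrium $g$, and $Q(\Phi(q))=q$ exactly. By (\ref{quot}), $\Phi(q)=g+\varepsilon^2G$, where $G$ is smooth in $\varepsilon$, $Z$, $q$ and $(\nu,\chi)\in[0,1]^2$. At $\varepsilon=0$,
\[
G=-3\nu(1-\Pi^W_\cN)q-3\chi\,\Pi^W_\cN q .
\]

With $\Gamma=1-\Pi^W_\cM$, put $q_0=\Gamma\cD g$ and
\[
q_{k+1}=\Gamma\cD\Phi(q_k)=q_0+\varepsilon\,\Gamma(\varepsilon\partial_t+v\cdot\nabla)G(q_k).
\]
These functions are smooth at $\varepsilon=0$, because $g$ is then constant in space. By induction, $q_{k+1}-q_k=O(\varepsilon^{k+1})$ together with all its derivatives in $x$ and $t$. For $f=\Phi(q_{2J})$ we obtain
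\[
\Gamma(\cD f-Q(f))=q_{2J+1}-q_{2J}=O(\varepsilon^{2J+1}).
\]

{\it Conserved part.} At $\varepsilon=0$, every $q_k$ equals
\[
\tfrac12W\big[(3v\otimes v-1):\nabla U\pm v\cdot\nabla\Psi\big],
\]
with the upper sign for A. The projection $\Pi^W_\cN$ retains only the second term. The fluxes of $f$ are therefore
\begin{align*}
\sum_iv_i\otimes v_i\,(f_{{\rm A}i}+f_{{\rm B}i})&=\tfrac13+\varepsilon^2\big[\tilde P+U\otimes U-\nu(\nabla U+\nabla U^{\rm T})\big]+\dots,\\
\sum_iv_i\,(f_{{\rm A}i}-f_{{\rm B}i})&=\varepsilon^2\big[\Psi U-\chi\nabla\Psi\big]+\dots,
\end{align*}
where scalars in the first line multiply the unit tensor. Replacing $\varepsilon$ by $-\varepsilon$ in the construction reverses the velocities and exchanges the species. Both fluxes are thus even in $\varepsilon$, and the conserved moments of the residual are
\begin{gather*}
\nabla\cdot U+3\varepsilon^2\partial_t\tilde P,\\
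\varepsilon\big[\partial_tU+\nabla\cdot(U\otimes U)+\nabla\tilde P-\nu\nabla^2U-\nu\nabla(\nabla\cdot U)+\varepsilon^2R_1\big],\\
\varepsilon\big[\partial_t\Psi+\nabla\cdot(\Psi U)-\chi\nabla^2\Psi+\varepsilon^2R_2\big].
\end{gather*}
Here $R_1,R_2$ are even in $\varepsilon$, and are smooth functions of $\varepsilon,\nu,\chi$ and of finitely many derivatives of $Z$.

Insert $Z=\sum_{k=0}^J\varepsilon^{2k}(U_k,P_k,\Psi_k)$ with leading term $(u,P,\psi)$. For $1\le k\le J$, the equation $\nabla\cdot U_k=-3\partial_tP_{k-1}$ fixes the gradient part of $U_k$. For $1\le k<J$, we also require the coefficients of $\varepsilon^{2k}$ in the two square brackets to vanish. This gives the linearization of (\ref{NS}), with known smooth sources, for the solenoidal part of $U_k$, for $P_k$ and for $\Psi_k$. We solve it with zero initial data and with $P_k$ of zero mean.

In the Sobolev energy estimate for this linear problem, the diffusion terms have a favourable sign and the pressure drops out. The resulting bounds are thus independent of $\nu$ and $\chi$. The pressure is bounded through its Poisson equation, and time derivatives through the equations themselves. The remaining parts of the term $k=J$ are set to zero.

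The whole residual is now $O(\varepsilon^{2J+1})$, and $f$ satisfies (\ref{smooth}). We start the scheme from the Taylor polynomials of $f$. They are determined by $u(x,0)$ and $\psi(x,0)$ through finitely many differentiations and Poisson equations. For small $\varepsilon$ we have $\tau_1\le3\varepsilon^2\le c$, so Theorem \ref{T2} applies with $\Delta\le C(h^p+\varepsilon^{2J+1})$. Division by $\varepsilon$ gives the following statement.

\begin{theorem}\label{T3}
Let $h\le c$ and $\varepsilon^{2J}+h^p/\varepsilon\le c\,h^{1+D/2}$. For $t\le T$, the moments of $y(x,t;0)$ satisfy, in the lattice norm of (\ref{error}),
\[
\varepsilon^{-1}(j,\ \rho_{\rm A}-\rho_{\rm B})=(u,\psi)+\sum_{k=1}^{J-1}\varepsilon^{2k}(U_k,\Psi_k)+O(\varepsilon^{2J}+h^p/\varepsilon).
\]
The fields $U_k,\Psi_k$ do not depend on $h$ or $\varepsilon$. The constants depend on $\nu$ and $\chi$ only through bounds on finitely many derivatives of $(u,P,\psi)$.
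\end{theorem}

For smooth initial data, such bounds hold uniformly in $\nu$ and $\chi$. This is so on any finite time interval in two dimensions, and on a short interval in three \cite{MB}. We note two consequences.

First, take $J=1$, $p\ge4$ and $\varepsilon=h^{p/3}$. A single run then approximates (\ref{NS}) with error $O(h^{2p/3})$. A tolerance ${\rm tol}$ is reached with
\[
O\big({\rm tol}^{-1/2-3(D+1)/(2p)}\big)
\]
site updates, compared with $O({\rm tol}^{-(D+2)/2})$ for a second-order scheme with $\delta t\sim h^2$. The exponent is already smaller for $p=4$.

Second, the usual scaling $\delta t\sim h^2$ can be kept by extrapolating in the Mach number, a device used in \cite{OA}. Take $J\ge2$ and $p=2J+1$, and make $J$ runs on the same lattice with $\varepsilon=h/l$, $l=1,\dots,J$. At multiples of $h^2$ in time, combine the results with weights $b_l$ such that $\sum_lb_l\,l^{-2k}=\delta_{k0}$ for $0\le k<J$. The error is $O(h^{2J})$, uniformly in the viscosity and the Schmidt number.

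\section{Conclusion}

Storing a polynomial on each link raises the quasi-equilibrium LB method from second order to any order. The scheme remains explicit and stays on the lattice. It is positive, has an exact $H$-theorem, and its error does not grow with the stiffness of the collision. In the mixture example, one quasi-equilibrium serves for all Schmidt numbers.

The cost is $p+1$ values per link, $p+1$ collisions per site, and shifts over $O(p\ln p)$ links. The analysis uses exact quasi-equilibria of linear moments, and the error bounds concern smooth periodic flows with accurate starting values. Walls, shocks and unresolved initial layers are not covered. We have not evaluated $\eta_0$ or the error constants numerically, so the efficiency at practical resolutions remains to be tested.

\end{document}
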